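\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Push}{Push}

\begin{document}
\title{Generating Bordered 3-Manifolds One Curve at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Three Dehn fillings of a knot exterior form a \emph{surgery triangle} if their slopes meet pairwise in one point. The Floer homology groups of such a triple fit into an exact sequence, so information about two of the manifolds gives information about the third. It is natural to ask how many manifolds one must start with in order to reach all the others in this way.

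\begin{definition}
For a closed, connected, oriented surface $\Sigma$, let $X(\Sigma)$ be the set of isomorphism classes of \emph{bordered $3$-manifolds}: compact, connected, oriented $3$-manifolds $Y$ with an orientation preserving identification $\partial Y\cong\Sigma$. A subset of $X(\Sigma)$ is a \emph{subspace} if, whenever it contains two entries of a surgery triangle (counted with multiplicity), it contains the third. The \emph{span} of a subset is the intersection of the subspaces containing it, and the subset \emph{generates} if its span is $X(\Sigma)$.
\end{definition}

Write $\Sigma_g$ for the surface of genus $g$. In unpublished work (see \cite[Theorem 1]{Cu}), Baldwin and Bloom found a finite generating set $S_g$ for $X(\Sigma_g)$, consisting of handlebodies indexed by noncrossing partitions. Culler singled out a subset $M_g\subset S_g$ of ``special'' handlebodies, of cardinality
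\[ n(g)=\frac{(2^g+1)(2^{g-1}+1)}{3}, \]
and his main theorem \cite[Theorem 2]{Cu} asserts that $M_g$ generates. We give a short proof that $n(g)$ handlebodies are enough.

\begin{theorem}\label{upper}
For every $g\ge0$, there are $n(g)$ handlebodies that generate $X(\Sigma_g)$.
\end{theorem}

We also give a direct proof of the matching lower bound, which Culler deduced from results of Blokhuis and Brouwer \cite{BlBr}.

\begin{theorem}[{\cite[Theorem 3]{Cu}}]\label{lower}
No set of fewer than $n(g)$ manifolds generates $X(\Sigma_g)$.
\end{theorem}

Theorem \ref{upper} differs from Culler's statement in one respect: the generators are not his, and we do not show that they lie in $S_g$. A change of generators is unavoidable, because the statement about $M_g$ is false as soon as $M_g\ne S_g$.

\begin{theorem}\label{false}
For $g\ge5$, the set $M_g$ does not generate $X(\Sigma_g)$.
\end{theorem}

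We leave open whether some other $n(g)$-element subset of $S_g$ generates in every genus.

The idea behind Theorem \ref{upper} is as follows. The manifolds in which a fixed nonseparating curve bounds a disk come from genus $g-1$, by attaching a $1$-handle. Once a subspace contains all of them, it is invariant under the Dehn twist about that curve. We take the curves of Humphries' generating system \cite{Hu} one at a time, in a particular order, and at each step we pay only for the manifolds that the earlier curves have not supplied. The cost obeys a Pascal-type recursion whose solution is $n(g)$. The proof uses standard facts about mapping class groups, and it needs neither the theorem of Baldwin and Bloom nor any computation with link diagrams. Section 2 sets up the method and Section 3 carries it out. Theorems \ref{lower} and \ref{false} are proved in Sections 4 and 5.

The two applications in \cite{Cu} survive the change of generators. Let $K(\Sigma_g)$ be the abelian group generated by $X(\Sigma_g)$, in which the entries of each surgery triangle sum to zero. Let $DSp(2g,2)$ be the binary symplectic dual polar space. It has a point for each Lagrangian in $\F_2^{2g}$, and the three Lagrangians through an isotropic subspace of dimension $g-1$ make up a line.

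\begin{corollary}\label{cor}
The group $K(\Sigma_g)$ is free abelian of rank $n(g)$, and $DSp(2g,2)$ is generated by $n(g)$ points.
\end{corollary}

Brouwer proved that the universal embedding dimension of $DSp(2g,2)$ is at least $n(g)$, and equality is due to Li \cite{Li} and to Blokhuis and Brouwer \cite{BlBr}. Generation by $n(g)$ points is stronger. Cooperstein \cite{Co} established it for $g\le5$, and the general case is the conjecture of Blokhuis and Brouwer addressed in \cite{Cu}. The argument there depends on $M_g$, and we know of no other. Culler's computation of $K(\Sigma_g)$ does not use $M_g$ and is unaffected by Theorem \ref{false}.

Several of our tools are borrowed. The relation between twists and surgeries is Lickorish's \cite{Lic62}, and Ni \cite{Ni} uses the resulting triangle to generate closed and sutured manifolds. Proposition \ref{closed}(1) is a known device; compare Luo \cite{Luo} and Santharoubane \cite{San}. Combining point pushing with winding numbers, as we do in Section 3, is a method of Salter \cite{Sa} and Calderon and Salter \cite{CaSa}. The powers of $-2$ in Section 4 and the map to $DSp(2g,2)$ are Culler's.

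\section{Compressing Curves}

The unqualified word \emph{curve} will mean a nonseparating simple closed curve, usually up to isotopy. We write $\tau_x$ for the Dehn twist about $x$. We use the following form of Lickorish's theorem \cite{Lic64}. On the boundary of a handlebody of genus $g\ge1$ there are $3g-1$ curves whose twists generate the mapping class group of the boundary. Any two of them meet at most once, and each either bounds a disk in the handlebody or meets the boundary of such a disk once. Any diffeomorphic image of this family is called a \emph{Lickorish system}.

\begin{definition}
A set $C$ of curves is \emph{closed} if $\tau_x^{\pm1}y\in C$ whenever $x,y\in C$ meet once.
\end{definition}

If $u$ and $x$ meet once, then so do $u$ and $\tau_xu$, and $\tau_u\tau_xu=x$. So for closed $C$,
\begin{equation}\label{braid}
\text{if $u$ meets $x$ once and $u,\ \tau_xu\in C$, then $x\in C$.}
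\end{equation}

\begin{proposition}\label{closed}
A closed set $C$ contains every curve if it contains either
\begin{enumerate}
\item a Lickorish system, or
\item all curves that meet a given curve $b$ once.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that $C$ is the smallest closed set containing the system $\Lambda$. For $x\in\Lambda$ we have $\tau_x^{\pm1}\Lambda\subset C$, and therefore $\tau_x^{\pm1}C\subset C$. Thus $C$ is invariant under the mapping class group, which is transitive on curves.

(2) Choose a Lickorish system containing $b$. Its members that meet $b$ once lie in $C$. Any other member $x$, including $b$ itself, can be drawn disjoint from $b$. Cutting along $x\cup b$ leaves either one piece, or two pieces each of which borders both curves. In either case some curve $u$ meets each of $x$ and $b$ once. Both $u$ and $\tau_xu$ meet $b$ once, so $x\in C$ by \eqref{braid}. Now apply part (1).
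\end{proof}

Given a curve $c$ on $\Sigma=\partial Y$, let $Y[c]$ be the result of attaching a $2$-handle along $c$. Its boundary $\Sigma[c]$ is obtained by cutting $\Sigma$ along $c$ and capping with two disks.

\begin{proposition}\label{handlebodies}
The set of all bordered handlebodies generates $X(\Sigma)$. In particular, the $3$-ball generates $X(S^2)$.
\end{proposition}
\begin{proof}
In each genus let $\mathcal H$ denote the span of the handlebodies. Membership in $\mathcal H$ does not depend on how the boundary is parametrized. Fix a handlebody $H$ of positive genus, and let $C$ be the set of curves $c$ with $H[c]\in\mathcal H$.

If $c$ meets the boundary of a disk in $H$ once, then $H[c]$ is a handlebody. If $c$ bounds a disk, then $H[c]=H'\,\#\,(S^1\times S^2)$ for a handlebody $H'$, and surgeries on an unknot in $H'$ give a triangle $(H',H',H[c])$. So $C$ contains a Lickorish system.

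If $x$ and $y$ meet once, attach a $2$-handle to $H$ along the boundary of a neighborhood of $x\cup y$. This creates a torus boundary component, and filling it along $x$, $y$ and $\tau_x^{\pm1}y$ gives a triangle $(H[x],H[y],H[\tau_x^{\pm1}y])$. So $C$ is closed, and by Proposition \ref{closed} it contains every curve.

For any $c$, the operation $Y\mapsto Y[c]$ preserves triangles, and we have shown that it sends handlebodies into $\mathcal H$. It therefore sends $\mathcal H$ into $\mathcal H$. Finally, every bordered manifold is obtained from a handlebody by attaching $2$-handles one after another. Each attaching circle is nonseparating, because the final boundary is connected.
\end{proof}

We now introduce the quantity on which we will induct.

\begin{definition}
For a curve $c$, let $X_c\subset X(\Sigma)$ consist of the manifolds in which $c$ bounds a properly embedded disk. For a set $\Gamma$ of curves, let $X_\Gamma$ be the span of $\bigcup_{c\in\Gamma}X_c$, and let $\overline\Gamma$ be the set of curves $c$ with $X_c\subset X_\Gamma$. The \emph{cost} $\nu(\Sigma,\Gamma)$ is the least number of handlebodies that generate $X(\Sigma)$ together with $X_\Gamma$.
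\end{definition}

Our goal is to show that $\nu(\Sigma_g,\emptyset)\le n(g)$. Proposition \ref{handlebodies} gives $\nu(S^2,\emptyset)\le1$.

\begin{proposition}\label{twist}
If $c\in\overline\Gamma$, then $\tau_c^{\pm1}$ preserves $\overline\Gamma$. In particular, $\overline\Gamma$ is closed.
\end{proposition}
\begin{proof}
Push $c$ into the interior of $Y\in X_\Gamma$, with the framing given by $\Sigma$. After $0$-surgery on this knot, $c$ bounds a disk, so the result lies in $X_\Gamma$. Hence the results of $\pm1$-surgery lie in $X_\Gamma$ too. These are copies of $Y$ with the boundary reparametrized by $\tau_c$ and $\tau_c^{-1}$. So both twists preserve $X_\Gamma$. The claim follows, since a mapping class $\phi$ carries $X_x$ to $X_{\phi x}$.
\end{proof}

\begin{proposition}\label{free}
Let $b$ be a curve. If every curve meeting $b$ once is carried into $\overline\Gamma$ by a power of $\tau_b$, then $\nu(\Sigma,\Gamma\cup\{b\})=0$.
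\end{proposition}
\begin{proof}
By Propositions \ref{twist} and \ref{closed}(2), the set $\overline{\Gamma\cup\{b\}}$ contains every curve. Each handlebody with boundary $\Sigma$ lies in some $X_c$, so Proposition \ref{handlebodies} applies.
\end{proof}

\begin{proposition}\label{cut}
Let $c$ be a curve on $\Sigma$, and let $\Gamma'$ be a set of curves on $\Sigma[c]$. Suppose that each member of $\Gamma'$ has a representative that avoids the two capping disks and, viewed in $\Sigma$, belongs to $\overline\Gamma$. Then
\[ \nu(\Sigma,\Gamma)\le\nu(\Sigma,\Gamma\cup\{c\})+\nu(\Sigma[c],\Gamma'). \]
\end{proposition}
\begin{proof}
Attaching a $1$-handle to the capping disks defines a map $\iota:X(\Sigma[c])\to X(\Sigma)$ that preserves handlebodies and triangles. Its image is $X_c$, as one sees by cutting along a disk bounded by $c$. Let $A$ and $B$ be sets of handlebodies realizing the two costs on the right, and let $\mathcal S$ be the span of $X_\Gamma\cup A\cup\iota(B)$. The subspace $\iota^{-1}(\mathcal S)$ contains $B$. It also contains $X_x$ for each $x\in\Gamma'$, because a disk bounded by the given representative survives the attachment of the handle. So $\iota^{-1}(\mathcal S)=X(\Sigma[c])$, which means that $X_c\subset\mathcal S$. By the choice of $A$, we get $\mathcal S=X(\Sigma)$.
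\end{proof}

\section{Generation}

We start with a large set of curves whose cost is easy to bound. A \emph{quadratic form} on $\Sigma$ is a function $q:H_1(\Sigma;\F_2)\to\F_2$ with $q(x+y)=q(x)+q(y)+x\cdot y$. Its Arf invariant $\Arf(q)\in\{0,1\}$ is the parity of $\sum q(x_i)q(y_i)$ for any symplectic basis $x_i,y_i$. Let $\Gamma_q$ be the set of curves on which $q=1$.

\begin{proposition}\label{spin}
We have $\nu(\Sigma,\Gamma_q)\le1-\Arf(q)$.
\end{proposition}
\begin{proof}
This holds for the sphere, and we induct on the genus. In positive genus, if $\Gamma_q$ contains every curve then the cost is $0$. Otherwise choose a curve $b$ with $q(b)=0$. If $u$ meets $b$ once, then $q(\tau_bu)=q(u)+1$, so one of $u$ and $\tau_bu$ lies in $\Gamma_q$. Thus $\nu(\Sigma,\Gamma_q\cup\{b\})=0$ by Proposition \ref{free}. The form $q$ descends to a form $q'$ on $H_1(\Sigma[b];\F_2)=b^\perp/\langle b\rangle$ with the same Arf invariant, and Proposition \ref{cut} gives $\nu(\Sigma,\Gamma_q)\le\nu(\Sigma[b],\Gamma_{q'})$.
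\end{proof}

The main induction runs over much smaller sets.

\begin{definition}
Let $0\le k\le2h$. An \emph{$(h,k)$-configuration} consists of curves $a,c_1,\dots,c_k$ on a surface of genus $h+1$ such that $c_i$ meets $c_{i+1}$ once, there are no other intersections, and the union of the curves has connected complement. We denote its cost by $f(h,k)$.
\end{definition}

Any two $(h,k)$-configurations are related by an orientation preserving diffeomorphism. Indeed, their regular neighborhoods are so related, and the complements are connected surfaces with the same boundary and Euler characteristic. So $f(h,k)$ is well defined.

\begin{proposition}\label{pascal}
We have $f(0,0)\le1$, and
\begin{align*}
\nu(\Sigma_{h+1},\emptyset)&\le f(h,0)+\nu(\Sigma_h,\emptyset),\\
f(h,k)&\le f(h,k+1)+f(h-1,\max\{k-1,0\})\qquad(0\le k<2h).
\end{align*}
\end{proposition}
\begin{proof}
All three are cases of Proposition \ref{cut}. For the first, cut the torus along a curve $b$ meeting $a$ once. Every curve meeting $b$ once has the form $\tau_b^ja$, so Proposition \ref{free} applies. For the second, cut along $a$. For the third, take an $(h,k+1)$-configuration and cut along $c_{k+1}$. The curves $a,c_1,\dots,c_{k-1}$ survive, and their complement is still connected.
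\end{proof}

It remains to bound $f(h,2h)$ for $h\ge1$. Here the chain cannot be extended, so we add a curve that joins $a$ to $c_2$. We use the following model.

Take a chain $c_1,\dots,c_{2h}$ on a closed surface $\Sigma'$ of genus $h$. Its complement is an open disk. Let $v$ be a parallel copy of $c_1$, cobounding a thin annulus $N$ with it. The complement of $v\cup c_1\cup\dots\cup c_{2h}$ consists of two open disks. Choose a closed disk $D_0$ in the one inside $N$, and a closed disk $D_1$ in the other. Set
\[ R=\Sigma'\setminus\operatorname{int}(D_0\cup D_1),\qquad R^+=R\cup D_0, \]
and join $\partial D_0$ to $\partial D_1$ by a simple arc $\alpha\subset R$ that crosses $v$ once and misses the chain. Glue the two boundary circles of $R$, matching the ends of $\alpha$, to obtain an oriented surface $\Sigma$ of genus $h+1$. The circles become a curve $b$, with $\Sigma[b]=\Sigma'$, and $\alpha$ becomes a curve $a$. Then $a,c_1,\dots,c_{2h}$ is an $(h,2h)$-configuration, and the intersection graph of all these curves is Humphries' diagram:
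\[
\begin{array}{ccccccccccccc}
 & & & & & & c_1\\
 & & & & & & |\\
b&-&a&-&v&-&c_2&-&c_3&-&\cdots&-&c_{2h}
\end{array}
\]

Put $E=\{a,v,c_1,\dots,c_{2h}\}$. The complement of $v\cup c_1\cup\dots\cup c_{2h}$ in $\Sigma$ is an annulus, hence connected. Therefore $c_1$ and the chain $c_3,\dots,c_{2h}$ form an $(h-1,2h-2)$-configuration on $\Sigma[v]$, with $c_1$ in the role of $a$. Cutting along $v$ gives
\begin{equation}\label{end}
f(h,2h)\le\nu(\Sigma,E)+f(h-1,2h-2).
\end{equation}

We will bound $\nu(\Sigma,E)$ by cutting along $b$. By an \emph{arc} we now mean a properly embedded arc $\beta\subset R$ that agrees with $\alpha$ near its ends, up to isotopy fixed near $\partial R$. It closes up to a curve $\hat\beta$ on $\Sigma$, and every curve meeting $b$ once arises in this way. In the mapping class group $\Mod(R)$ relative to the boundary, let $G$ be the subgroup generated by $\tau_v$ and the $\tau_{c_i}$, and let $t_j$ be the twist about $\partial D_j$.

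\begin{proposition}\label{arcs}
Every arc has the form $t_0^j\phi(\alpha)$ with $j\in\Z$ and $\phi\in G$.
\end{proposition}
\begin{proof}
Let $p$ be the center of $D_0$. We use the capping homomorphism $\Mod(R)\to\Mod(R^+,p)$, whose kernel is generated by $t_0$, and the point pushes $\Push(\gamma)\in\Mod(R^+,p)$ for $\gamma\in\pi_1(R^+,p)$; see \cite[\S3.6 and \S4.2]{FM}.

Given an arc $\beta$, drag $D_0$ along $\alpha$ until it is close to $\partial D_1$, and then back to its place along $\beta$, letting the arc shrink and grow with it. This produces an element of $\Mod(R)$ that takes $\alpha$ to $\beta$ and caps off to a point push. So it is enough to show that the image of $G$ contains all point pushes.

The loops whose pushes lie in that image form a subgroup $P\subset\pi_1(R^+,p)$. It is $G$-invariant, because $\phi\Push(\gamma)\phi^{-1}=\Push(\phi\gamma)$. It contains a core $\gamma_1$ of $N$ through $p$, whose push is $(\tau_v\tau_{c_1}^{-1})^{\pm1}$. Orient $\gamma_1,c_2,\dots,c_{2h}$. For $i\ge2$, let $\gamma_i$ be the loop that runs forward along $\gamma_1,c_2,\dots,c_{i-1}$, leaving each on first meeting the next, then goes once around $c_i$, and returns the way it came. The loops $\gamma_1,\dots,\gamma_{2h}$ generate $\pi_1(R^+,p)$, since $\gamma_1\cup c_2\cup\dots\cup c_{2h}$ is a spine of $R^+$. As $\gamma_i$ crosses $c_{i+1}$ exactly once, we have $\tau_{c_{i+1}}(\gamma_i)=\gamma_{i+1}^{\pm1}\gamma_i$. By induction, $P$ contains every $\gamma_i$.
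\end{proof}

Let $\epsilon(h)=1$ if $h\equiv0,3\pmod4$, and $\epsilon(h)=0$ otherwise.

\begin{proposition}\label{E}
We have $\nu(\Sigma,E)\le\epsilon(h)$.
\end{proposition}
\begin{proof}
The $c_i$ are a basis of $H_1(R^+;\Z)$, so $R^+$ has a nowhere zero vector field relative to which they all have winding number $0$. Write $w(x)$ for the winding number of an oriented simple closed curve $x\subset R^+$. For an arc $\beta$, let $w(\beta)\in\Z$ be the number of turns its tangent makes relative to the field, minus the same quantity for $\alpha$. We need three standard facts \cite{HJ,Jo}.
\begin{enumerate}
\item[(a)] A twist splices in a copy of $x$ at each crossing, so $w(\tau_x\beta)=w(\beta)+(\beta\cdot x)\,w(x)$, for a fixed sign convention on intersection numbers.
\item[(b)] The winding numbers of the oriented boundary circles of a compact subsurface add up to its Euler characteristic.
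\item[(c)] There is a quadratic form $q$ on $H_1(R^+;\F_2)=H_1(\Sigma';\F_2)$ with $q(x)\equiv w(x)+1$ for every simple closed curve $x\subset R^+$.
\end{enumerate}
The classes $c_1+c_3+\dots+c_{2i-1}$ and $c_{2i}$, for $1\le i\le h$, form a symplectic basis on which $q$ takes the values $i$ and $1$. So $\Arf(q)\equiv h(h+1)/2$, that is, $1-\Arf(q)=\epsilon(h)$.

By Proposition \ref{twist}, the arc $\phi(\alpha)$ closes up to a curve in $\overline E$ for every $\phi\in G$. Propositions \ref{arcs} and \ref{free} then give $\nu(\Sigma,E\cup\{b\})=0$. By Propositions \ref{cut} and \ref{spin}, it remains to show that every curve $x\in\Gamma_q$ on $\Sigma'$ has a representative in $R$ that belongs to $\overline E$.

Since $v$ is parallel to $c_1$ in $R^+$, we have $w(v)=0$. So $G$ preserves winding numbers of arcs, while $t_0$ changes them by $\pm1$. By Proposition \ref{arcs}, an arc with $w(\beta)=0$ therefore lies in $G\alpha$, and $\hat\beta\in\overline E$. Moreover, $t_0t_1^{-1}$ does not change $\hat\beta$, but by (a) and (b) it changes $w(\beta)$ by $\pm\chi(R)=\mp2h$. Hence
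\begin{equation}\label{wind}
w(\beta)\equiv0\pmod{2h}\quad\Longrightarrow\quad\hat\beta\in\overline E.
\end{equation}

Now draw $x\in\Gamma_q$ in the interior of $R$ and orient it. By (c), $w(x)$ is even. Since $R\setminus x$ is connected, we can slide $x$ across $D_1$ along a path in $R$ that leaves $x$ on its left. The new curve $x'$ is isotopic to $x$ in $\Sigma'$, and it bounds a pair of pants with $x$ and $\partial R^+$. By (b), $w(\partial R^+)=1-2h$ and $w(x)-w(x')+(1-2h)=-1$. So each slide adds $2$ to $w(x)$ modulo $2h$, and we may assume that $w(x)\equiv0\pmod{2h}$.

Choose an arc $\beta$ that crosses $x$ once, and apply a power of $t_0$ to make $w(\beta)=0$. By (a) and \eqref{wind}, both $\hat\beta$ and $\tau_x\hat\beta$ lie in $\overline E$. By \eqref{braid}, so does $x$.
\end{proof}

All that is left is to solve the recursion.

\begin{proof}[Proof of Theorem \ref{upper}]
For $0\le k\le 2h$, let $m(h,k)$ count the binary words of length $2h+1$ in which the number of ones is congruent to $h$ modulo $4$ and the first $k+1$ letters are nondecreasing. Then $m(0,0)=1$.

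For $k<2h$, a word counted by $m(h,k)$ but not by $m(h,k+1)$ has the letters $1,0$ in positions $k+1,k+2$. Deleting these two letters is a bijection that shows
\[ m(h,k)=m(h,k+1)+m(h-1,\max\{k-1,0\}). \]
For $h\ge1$, exactly $\epsilon(h)$ of the words counted by $m(h,2h)$ are constant. Deleting the initial $0$ and the final $1$ from each of the others shows
\[ m(h,2h)=\epsilon(h)+m(h-1,2h-2). \]
Compare these identities with Proposition \ref{pascal}, inequality \eqref{end} and Proposition \ref{E}. By induction upward on $h$ and downward on $k$, we get $f(h,k)\le m(h,k)$. Averaging over fourth roots of unity gives
\[ m(h,0)=\frac14\sum_{z^4=1}z^{-h}(1+z)^{2h+1}=\frac{4^h+2^h}{2}=n(h+1)-n(h). \]
Since $\nu(S^2,\emptyset)\le1=n(0)$, Proposition \ref{pascal} yields $\nu(\Sigma_g,\emptyset)\le n(g)$.
\end{proof}

Here are the first values of $m(h,k)$.
\begin{center}
\begin{tabular}{|c|ccccccccc|c|}
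\hline
$h\backslash k$&0&1&2&3&4&5&6&7&8&$n(h+1)$\\ \hline
0&1&&&&&&&&&2\\
1&3&2&1&&&&&&&5\\
2&10&7&4&2&1&&&&&15\\
3&36&26&16&9&5&3&2&&&51\\
4&136&100&64&38&22&13&8&5&3&187\\ \hline
\end{tabular}
\end{center}

\section{Minimality}

In the rest of the paper homology is taken with $\F_2$ coefficients. Call a rational-valued function on manifolds \emph{additive} if its values on each surgery triangle sum to zero. The preimage of any subgroup of $\Q$ under an additive function is a subspace.

On closed manifolds, $\delta(M)=(-2)^{\dim H_1(M)}$ is additive. Indeed, for a knot exterior $Z$ the kernel of $H_1(\partial Z)\to H_1(Z)$ has dimension one, and the slopes of a triangle represent the three nonzero classes in $H_1(\partial Z)$. So the three dimensions are $d+1,d,d$ for some $d$, and $(-2)^{d+1}+2(-2)^d=0$.

Let $H_g\subset S^3$ be a thickened planar disk with $g$ holes. Identify $\partial H_g$ with $\Sigma_g$, and use the loops around the holes to identify $H_1(H_g)$ with $\F_2^g$.

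\begin{definition}
Let $W$ be a linear subspace of $\F_2^g$. A bordered manifold has \emph{type $W$} if it is obtained by surgery on a framed link in $H_g$ whose components represent a basis of $W$ and whose linking matrix in $S^3$ is zero.
\end{definition}

Every $W$ occurs, since linking numbers can be adjusted by adding clasps.

\begin{proposition}\label{zeta}
For each linear subspace $T\subset\F_2^g$ of dimension at most $2$, there is an additive function $\zeta_T$ on $X(\Sigma_g)$ whose value on a manifold of type $W$ is $(-2)^{-\dim W}$ if $T\subset W$, and $0$ otherwise.
\end{proposition}
\begin{proof}
In the exterior of $H_g$, choose a framed link with zero linking matrix such that linking with its components gives a basis of the annihilator $T^\perp$. Let $Y_T$ be the result of surgery on this link in the exterior, and define an additive function by
\[ \lambda_T(Y)=(-2)^{-\dim T^\perp}\,\delta(Y\cup Y_T). \]
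If $Y$ has type $W$, then $H_1(Y\cup Y_T)$ is presented by $\left(\begin{smallmatrix}0&B\\B^t&0\end{smallmatrix}\right)$, where $B$ is the matrix of the pairing $W\times T^\perp\to\F_2$. This pairing has rank $\dim W-\dim(W\cap T)$, so
\[ \lambda_T(Y)=(-2)^{-\dim W}\,|W\cap T|^2. \]
Now $|W\cap T|^2=\sum_{U\subset W\cap T}s(U)$, where $s(U)$ is the number of ordered pairs of vectors that span $U$. Since $s(U)>0$ when $\dim U\le2$, the equations $\lambda_T=\sum_{U\subset T}s(U)\,\zeta_U$ define the $\zeta_T$ recursively. They have the stated values by induction on $\dim T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Evaluating the $\zeta_T$ on one manifold of each type $W$ with $\dim W\le2$ gives a triangular matrix with nonzero diagonal. So the $\zeta_T$ are linearly independent. They remain so on any generating set, because an additive function that vanishes there vanishes everywhere. Their number is
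\[ 1+(2^g-1)+\frac{(2^g-1)(2^g-2)}{6}=n(g).\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $K(\Sigma_g)$ has $n(g)$ generators and $n(g)$ independent homomorphisms to $\Q$, so it is free on those generators.

For the second statement we follow \cite[Section 4]{Cu}. By duality, the kernel $L(Y)$ of $H_1(\partial Y)\to H_1(Y)$ is Lagrangian. Every Lagrangian in $H_1(\Sigma_g)$ occurs, because the mapping class group is transitive on them. Consider a triangle of fillings of a manifold $Z$ with boundary $\Sigma_g\sqcup T^2$. All three Lagrangians contain $I=L(Z)\cap H_1(\Sigma_g)$, which has dimension $g$ or $g-1$. In the first case they are equal. In the second case $L(Z)$ projects onto $H_1(T^2)$, so each slope is homologous in $Z$ to a class on $\Sigma_g$, and this class lies in the Lagrangian of that filling. These three classes pair nontrivially with one another, as the slopes do. So the three Lagrangians are distinct and form a line.

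It follows that the preimage under $L$ of a subspace of $DSp(2g,2)$ is a subspace of $X(\Sigma_g)$. Hence $L$ carries generating sets to generating sets.
\end{proof}

\section{Special Handlebodies}

We recall what we need from \cite[Section 2]{Cu}. An element of $S_g$ is obtained from $H_g$ by $0$-surgery on disjoint circles in the planar surface. The sets of holes that the circles enclose, which we call \emph{blocks}, form a noncrossing partition of a subset of $\{1,\dots,g\}$. Such a manifold has type $W$, where $W$ is spanned by the indicator vectors of the blocks.

To test for membership in $M_g$, one first discards every hole that is in no block or is a block by itself. Among the remaining holes, the block containing the first one must be cyclically consecutive, and if it also contains the last two it must contain them all. Consequently \emph{no element of $M_g$ has both $\{1,4,5\}$ and $\{2,3\}$ as blocks}: the second requirement fails if five holes remain, and the first fails if more remain.

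\begin{proof}[Proof of Theorem \ref{false}]
Let $e_0,e_1,e_2$ be the nonzero vectors of $\F_2^2$. For $y\in\{0,1,2\}^5$, let $T(y)\subset\F_2^g$ be the row space of the matrix with columns $e_{y_1},\dots,e_{y_5},0,\dots,0$. Define an additive function and a subspace of $X(\Sigma_g)$ by
\[ \theta=\sum_{y\,:\,y_5=0}(y_1-y_2)(y_3-y_4)\,\zeta_{T(y)},\qquad \mathcal S=\theta^{-1}\bigl(3\Z[\tfrac12]\bigr). \]
Let $Y\in S_g$ have type $W$ as above. Then $T(y)\subset W$ exactly when $\{1,\dots,5\}$ is a union of blocks and $y$ is constant on each of them. So $\theta(Y)=0$ unless $\{1,\dots,5\}$ is a union of blocks. When it is, $\theta(Y)$ is a power of $-2$ times
\[ \sigma=\sum(y_1-y_2)(y_3-y_4), \]
summed over the $y$ that are constant on blocks and have $y_5=0$.

If $1,2$ share a block, or $3,4$ do, then $\sigma=0$. If $\{i\}$ is a block for some $i\le4$, then summing over $y_i$ first shows that $3$ divides $\sigma$. Suppose that neither happens. Since blocks do not cross, the block of $2$ cannot contain $5$, which would isolate $1$, or $4$, which would isolate $3$. So it is $\{2,3\}$, and two partitions remain:
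\begin{align*}
\{1,4\},\{2,3\},\{5\}&:\quad \sigma=-\sum_{y_1,y_2}(y_1-y_2)^2=-12,\\
\{1,4,5\},\{2,3\}&:\quad \sigma=-\sum_{y_2}y_2^2=-5.
\end{align*}
Thus an element of $S_g$ lies outside $\mathcal S$ exactly when it has both $\{1,4,5\}$ and $\{2,3\}$ as blocks. So $\mathcal S$ is a proper subspace containing $M_g$.
\end{proof}

In particular, Proposition 8 of \cite{Cu}, which places the handlebody $(145)(23)$ in the span of $M_5$, is incorrect. The reduction displayed there produces the term $(13)(245)$, which is not special and is never eliminated.

\end{document}
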